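\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,natbib,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title{Stable sets of assignment games with income effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the one-to-one matching model with salaries of Demange and Gale, where utility need not be quasilinear, we prove that a von Neumann--Morgenstern stable set always exists. Existence was previously known for quasilinear markets and for markets without transfers. We describe the stable set explicitly through a monotone adjustment of salaries that starts in the core, and we characterize the markets whose core is itself a stable set.
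\end{abstract}

\section{Introduction}\label{intro}

We consider a market in which each \emph{firm} hires at most one \emph{worker} and the two negotiate a salary. The only assumption is that the utility frontier of each firm-worker pair is continuous and strictly decreasing. This is the model of \citet{DG}, and it accommodates income effects, taxes and risk sharing. We prove that every such market has a \emph{stable set} in the sense of \citet{vNM}: a set of payoff vectors that do not dominate one another and that together dominate all the remaining ones.\footnote{A stable set should not be confused with the set of pairwise stable outcomes. We always call the latter the \emph{core}.}

Stable sets need not exist in cooperative games \citep{Lucas}, and a non-empty core does not settle the matter, because the core may fail to dominate what lies outside it. In two-sided markets, existence has been established in two polar cases. For quasilinear utility, the question goes back to \citet{SS} and was answered four decades later by \citet{NR}. For strict preferences and no transfers, \citet{Ehlers} characterized stable sets and \citet{Wako} proved that they exist. To our knowledge, the general model with transfers has remained open. Neither result covers it. The first relies on a surplus-maximizing matching, which has no meaning under income effects, and the second on a finite set of outcomes without indifferences.

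Our construction starts at a core payoff and lowers salaries continuously. When a worker reaches her reservation utility, she and her current employer leave the adjustment, and the other agents go on, changing partners if necessary. We also run the symmetric process, in which salaries rise. The highest payoff that an agent receives along the resulting path is that agent's \emph{cap}. The stable set consists of the payoff vectors that respect the caps and whose blocking pairs all contain an agent at the cap. For external stability, we take the join of a given vector with one point of the path and then the meet with a second point. Chosen appropriately, these two operations produce an element of the set that dominates the given vector.

The same path yields two further results. First, a stable set also exists when a pair can dominate only if it is actually matched, as is customary in markets without transfers. Second, the core is a stable set if and only if it contains a payoff vector that gives zero to all workers and another that gives zero to all firms. For quasilinear utility, this criterion is the dominant diagonal condition of \citet{SR}.

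Our nearest predecessor is \citet{NR}. Following a proposal of Shapley reported in \citet{Shubik}, they fix an optimal matching and take the union of the cores of the subgames compatible with it. We borrow from this construction the idea of setting aside agents who have obtained all they can. With income effects, however, no single matching need support a stable set (Example~\ref{ex}), so the subgames and the matchings have to be found along the way. Monotone curves of payoffs already appear in the study of stable sets in \citet{Shapley}. Our retirement rule is a continuous counterpart of the removal of underdemanded schools by \citet{TY}, whose algorithm computes the outcome of \citet{Kesten}; \citet{EM} connect that outcome with stable sets.

Among related papers, \citet{BK} work in our model and show that the core is a stable set for \emph{weak} domination, under which one member of the dominating pair may be indifferent. We use the classical strict relation, for which the core is in general too small. More recently, \citet{KM} study stable sets of job-market outcomes in terms of efficient matchings, and \citet{LMNO} characterize stable sets of matchings.

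Section~\ref{model} sets out the model. Section~\ref{existence} proves the existence theorem and works out an example. Section~\ref{direct} treats domination through matched pairs, and Section~\ref{further} collects some consequences. Section~\ref{conclusions} concludes.

\section{Model and preliminaries}\label{model}

Let $F$ and $W$ be disjoint finite sets of \emph{firms} and \emph{workers}, and let $N=F\cup W$. Each agent obtains utility zero when unmatched. Each pair $(f,w)\in F\times W$ has a \textbf{frontier} $\varphi_{fw}:\R\to\R$, which is a continuous and strictly decreasing bijection. If $f$ hires $w$ at a salary that gives $f$ utility $u$, then $w$ obtains $\varphi_{fw}(u)$.\footnote{Only the part of the frontier in the non-negative quadrant matters for the game, so the behavior of $\varphi_{fw}$ elsewhere is a normalization. Quasilinear utility is the case $\varphi_{fw}(u)=\alpha_{fw}-u$.} For a vector $x$ of utilities, put
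\[
g_{fw}(x)=x_w-\varphi_{fw}(x_f).
\]
This function is continuous, and strictly increasing in both $x_f$ and $x_w$. The pair $(f,w)$ is \textbf{tight} at $x$ if $g_{fw}(x)=0$, and it \textbf{blocks} $x$ if $g_{fw}(x)<0$.

\begin{definition}
A \textbf{matching} is a set of disjoint firm-worker pairs. A matching $\mu$ \textbf{supports} $x\in\R^N_+$ if all pairs of $\mu$ are tight at $x$ and $x_i=0$ for each unmatched agent $i$. In that case $(\mu,x)$ is an \textbf{outcome}.
\end{definition}

Let $X$ be the set of vectors in $\R^N_+$ that are supported by some matching. It is compact. The \textbf{core} is the set of vectors in $X$ that no pair blocks.

The market defines a game with non-transferable utility. A coalition $S\subseteq N$ \textbf{can attain} $x$ if there is a matching of members of $S$ such that $g_{fw}(x)\le 0$ for its pairs and $x_i\le 0$ for the unmatched members of $S$. Let $I$ be the set of vectors in $\R^N_+$ that $N$ can attain, so that $X\subseteq I$. A vector $x\in I$ is \textbf{Pareto optimal} if no other $x'\in I$ satisfies $x'\ge x$.

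We say that $x$ \textbf{dominates} $z$ if some non-empty coalition $S$ can attain $x$ and $x_i>z_i$ for all $i\in S$. If $z\ge0$, every member of such a coalition must be matched. Hence, on $I$, the vector $x$ dominates $z$ if and only if some pair $(f,w)$ satisfies
\begin{equation}\label{dom}
g_{fw}(x)\le 0,\qquad x_f>z_f,\qquad x_w>z_w .
\end{equation}
In particular, core vectors are undominated.

\begin{definition}
Let $Y\subseteq I$. A set $V\subseteq Y$ is a \textbf{stable set} in $Y$ if
\begin{enumerate}[(i)]
\item no element of $V$ dominates an element of $V$ (\textbf{internal stability}), and
\item each element of $Y\setminus V$ is dominated by an element of $V$ (\textbf{external stability}).
\end{enumerate}
\end{definition}

It follows from the definition that one stable set in $Y$ cannot properly contain another.

\begin{remark}\label{waste}
Each $x\in I\setminus X$ is dominated by some $x'\in X$ with $x'\ge x$. Indeed, take a matching through which $N$ attains $x$. At least one of its pairs blocks $x$. In every such pair, raise both utilities until the pair is tight.
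\end{remark}

We write $x\succeq z$ if $x_f\ge z_f$ for all firms and $x_w\le z_w$ for all workers. The \textbf{join} $x\vee z$ gives each firm the larger and each worker the smaller of the two payoffs. The \textbf{meet} $x\wedge z$ does the opposite. Interchanging the two sides of the market, and inverting the frontiers, preserves the model and reverses this order.

The only external result that our proofs need is the non-emptiness of the core, with arbitrary reservation utilities \citep{Quinzii,DG,AG}.

\begin{proposition}\label{core}
For each market and each $r\in\R^N$, there are a matching $\mu$ and a vector $x\ge r$ such that the pairs of $\mu$ are tight at $x$, each unmatched agent $i$ has $x_i=r_i$, and no pair blocks $x$.
\end{proposition}

\section{Existence of a stable set}\label{existence}

Our main result does not depend on whether inefficient payoff vectors are admitted as imputations.

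\begin{theorem}\label{main}
Every market has a compact set $\V\subseteq X$ of Pareto optimal vectors that is a stable set in each $Y$ with $\V\subseteq Y\subseteq I$. Moreover, $\V$ is contractible, and it contains the core, a vector that gives zero to all workers, and a vector that gives zero to all firms.
\end{theorem}

The proof has three parts. We first build a path of payoff vectors and use it to define $\V$. We then study the vectors that the path does not dominate, and finally we establish external stability.

\subsection{A monotone path of payoff vectors}

Let $F'\subseteq F$ and $W'\subseteq W$ be non-empty and of equal size. Denote by $\Sigma=\Sigma(F',W')$ the set of vectors $x\in\R^{F'\cup W'}$ that no pair of $F'\times W'$ blocks and for which some perfect matching of $F'$ with $W'$ consists of tight pairs. Coordinates may be negative here. The set $\Sigma$ is closed. Part (i) of the next lemma is the decomposition lemma of \citet{DG}; we include its short proof.

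\begin{lemma}\label{sigma}
Let $x,z\in\Sigma$ have tight perfect matchings $\mu$ and $\nu$, respectively.
\begin{enumerate}[(i)]
\item Both $\mu$ and $\nu$ match $A=\{f:x_f>z_f\}$ onto $B=\{w:x_w<z_w\}$, and $x\wedge z\in\Sigma$.
\item Every neighborhood of $x$ contains a vector of $\Sigma$ that is strictly better than $x$ for all firms and strictly worse for all workers. The same holds with the two sides interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(f,w)\in\mu$ and $f\in A$. Since $g_{fw}(z)\ge0=g_{fw}(x)$, we have $w\in B$. Likewise, $(f,w)\in\nu$ and $w\in B$ imply $f\in A$. Thus both matchings are bijections between $A$ and $B$. The vector $x\wedge z$ equals $z$ on $A\cup B$ and $x$ elsewhere, so it has a tight perfect matching. No pair blocks it, because each firm has its payoff from one of the two vectors and each worker has the larger of her two payoffs.

(ii) Fix $\varepsilon>0$. For $\eta>0$, apply Proposition~\ref{core} to the market on $F'\cup W'$ with $r_f=x_f+\eta$ and $r_w=x_w-\varepsilon$. Call the result $(\mu^\eta,x^\eta)$.

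We claim that $\mu^\eta$ is perfect when $\eta$ is small. Otherwise, along some sequence $\eta\to0$, the matchings equal a fixed matching $\rho$ that is not perfect, and the bounded vectors $x^\eta$ converge to some $p$. No pair blocks $p$, and the pairs of $\rho$ are tight at $p$. Firms unmatched by $\rho$ have $p_f=x_f$, and workers unmatched by $\rho$ have $p_w=x_w-\varepsilon$. As in (i), $\mu$ maps $\{w:p_w<x_w\}$ into $\{f:p_f>x_f\}$, and $\rho$ maps the latter set into the former. Hence $\rho$ matches every worker with $p_w<x_w$. This is impossible, since $\rho$ leaves some worker unmatched.

Therefore $x^\eta\in\Sigma$ for small $\eta$. All firms strictly prefer it to $x$, so (i) gives $x_w-\varepsilon\le x_w^\eta<x_w$ for all workers. If $(f,w)\in\mu^\eta$, then $x_f\ge\varphi_{fw}^{-1}(x_w)$ and
\[
0<x_f^\eta-x_f\le \varphi_{fw}^{-1}(x_w-\varepsilon)-\varphi_{fw}^{-1}(x_w).
\]
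The right-hand side tends to zero with $\varepsilon$. The second assertion follows by symmetry.
\end{proof}

By (i), two vectors of $\Sigma$ with $x_f\ge z_f$ for all firms satisfy $x\succeq z$. We now show that the payoffs in $\Sigma$ can be moved continuously in such a way that no agent stands still.

\begin{lemma}\label{curve}
For each $x\in\Sigma$ there is a continuous map $\gamma:[0,\infty)\to\Sigma$ with $\gamma(0)=x$, along which each firm's payoff is strictly increasing and each worker's payoff strictly decreases to $-\infty$.
\end{lemma}

\begin{proof}
For $t\ge0$, let $\Sigma_t=\{z\in\Sigma: z_f\ge x_f+t\text{ for all }f\in F'\}$. To see that $\Sigma_t\neq\emptyset$, apply Proposition~\ref{core} with $r_f=x_f+t$ and $r_w<\min_f\varphi_{fw}(x_f+t)$. An unmatched firm and an unmatched worker would block, so the resulting matching is perfect.

Take $z^0\in\Sigma_t$. The elements of $\Sigma_t$ below $z^0$ lie between $x$ and $z^0$, and so form a compact set. Let $\gamma(t)$ minimize the sum of the firms' payoffs on this set. Because $\Sigma_t$ is closed under meets, $\gamma(t)$ is the $\succeq$-least element of $\Sigma_t$. Thus $\gamma(0)=x$ and $\gamma$ is $\succeq$-non-decreasing. Each worker is in a tight pair, so $\gamma_w(t)\le\max_f\varphi_{fw}(x_f+t)$, which tends to $-\infty$.

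If $t_n\uparrow t$, the limit of $\gamma(t_n)$ lies in $\Sigma_t$ and below $\gamma(t)$, so it equals $\gamma(t)$. If $t_n\downarrow t$, Lemma~\ref{sigma}(ii) provides $z\in\Sigma$, arbitrarily close to $\gamma(t)$, that all firms strictly prefer to $\gamma(t)$. For large $n$ we have $z\in\Sigma_{t_n}$, and hence $z\succeq\gamma(t_n)\succeq\gamma(t)$. This proves continuity.

Finally, let $s<t$, and put $A=\{f:\gamma_f(t)>\gamma_f(s)\}$ and $B=\{w:\gamma_w(t)<\gamma_w(s)\}$. By Lemma~\ref{sigma}(i), it suffices to show that $A=F'$. Suppose not, and let $F''=F'\setminus A$ and $W''=W'\setminus B$. The vectors $\gamma(s)$ and $\gamma(t)$ agree on $F''\cup W''$, and their restriction belongs to $\Sigma(F'',W'')$. Using Lemma~\ref{sigma}(ii), replace this part of $\gamma(s)$ by a nearby element of $\Sigma(F'',W'')$ that is worse for the firms and better for the workers. Call the new vector $z$.

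The vector $z$ has a tight perfect matching, and only pairs in $F''\times B$ could block it. For these pairs, $g_{fw}(\gamma(s))>g_{fw}(\gamma(t))\ge0$. Also, $\gamma_f(s)=\gamma_f(t)>x_f+s$ for $f\in F''$. Hence $z\in\Sigma_s$ if the change is small enough, which contradicts the minimality of $\gamma(s)$.
\end{proof}

Joining finitely many of these curves produces the path on which the rest of the paper is based.

\begin{lemma}\label{path}
There are a continuous map $y:\R\to X$, matchings $\mu_t$ supporting $y(t)$, and numbers $a_i\le0\le b_i$ for $i\in N$, such that:
\begin{enumerate}[(i)]
\item $y_i$ is constant on $(-\infty,a_i]$ and on $[b_i,\infty)$; on $[a_i,b_i]$, it is strictly increasing if $i\in F$ and strictly decreasing if $i\in W$;
\item $y_f(a_f)=0$ for each firm, and $y_w(b_w)=0$ for each worker;
\item if $(f,w)$ blocks $y(t)$, then $t>b_f$ or $t<a_w$;
\item for $t>0$, the matching $\mu_t$ matches each agent with $b_i>t$ to another such agent; for $t<0$, the same holds for the agents with $a_i<t$.
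\end{enumerate}
\end{lemma}

\begin{proof}
Let $y(0)$ be a core vector, supported by $\mu_0$. We define $y$ for $t>0$. At time zero, \emph{retire} the unmatched agents, as well as both members of each matched pair whose worker has payoff zero. A retired agent keeps the same payoff and the same partner, if any, forever. We let $b_i$ be the time at which agent $i$ retires.

If some agents remain, they form sets $F'$ and $W'$ of equal size, their payoffs belong to $\Sigma(F',W')$, and the workers among them have positive payoffs. Move these payoffs along the curve of Lemma~\ref{curve} until one of the workers first reaches zero. At each moment, match $F'$ with $W'$ by a tight perfect matching. At the end of this phase, retire the matched pairs whose worker has payoff zero, and repeat with the remaining agents. Each phase has finite positive length and retires at least one pair, so all agents eventually retire.

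For $t<0$, carry out the same construction from $(\mu_0,y(0))$ with the two sides interchanged and time reversed. The retirement times are the numbers $a_i$.

Properties (i), (ii) and (iv), and the fact that $\mu_t$ supports $y(t)$, hold by construction. For (iii), by symmetry it suffices to show that $(f,w)$ does not block $y(t)$ when $0\le t\le b_f$. If also $t\le b_w$, then either $t=0$ or both agents take part in the phase containing $t$, so the pair does not block. If $b_w<t$, the pair does not block $y(b_w)$, by the preceding case. After time $b_w$, the payoff of $w$ is constant and that of $f$ does not decrease, so the pair does not block $y(t)$ either.
\end{proof}

Fix such a path, and define the \textbf{caps}
\[
c_f=y_f(b_f)\quad(f\in F),\qquad c_w=y_w(a_w)\quad(w\in W).
\]
As $t$ runs through $\R$, each firm's payoff rises from $0$ to its cap and each worker's payoff falls from her cap to $0$. Call $(f,w)$ a \textbf{violation} of $x$ if
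\[
g_{fw}(x)<0,\qquad x_f<c_f,\qquad x_w<c_w .
\]
A violation remains one when $x_f$ and $x_w$ are weakly lowered, and also when they are changed slightly. Our candidate is the compact set
\[
\V=\{x\in X:\ x\le c\text{ and $x$ has no violation}\}.
\]
By Lemma~\ref{path}(iii), $y(t)\in\V$ for all $t$.

\begin{lemma}\label{internal}
No $x\in I$ with $x\le c$ dominates an element of $\V$. In particular, $\V$ is internally stable.
\end{lemma}

\begin{proof}
If \eqref{dom} holds and $x\le c$, then $(f,w)$ is a violation of $z$.
\end{proof}

\subsection{Vectors that the path does not dominate}

Let $\Lc$ be the set of vectors $x\in X$ for which there are no $t\in\R$ and no pair $(f,w)$, belonging to some matching that supports $y(t)$, with $y_f(t)>x_f$ and $y_w(t)>x_w$. Every vector in $X\setminus\Lc$ is dominated by a point of the path. By Lemma~\ref{internal}, $\V\subseteq\Lc$.

Given $x\in\Lc$ and $t\in\R$, write
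\[
F^>(t)=\{f:x_f>y_f(t)\},\qquad W^<(t)=\{w:x_w<y_w(t)\},
\]
and define $F^<(t)$ and $W^>(t)$ by reversing the inequalities. A time $t$ is \textbf{regular} for $x$ if $t\ne0$ and $y_i(t)\ne x_i$ whenever $a_i<t<b_i$. By Lemma~\ref{path}(i), all but finitely many times are regular. For regular $t$, let
\[
D(t)=\begin{cases}F^>(t)\cup W^<(t)&\text{if }t>0,\\ N\setminus\big(F^<(t)\cup W^>(t)\big)&\text{if }t<0.\end{cases}
\]
One may think of $D(t)$ as the set of agents who are further along at $x$ than at $y(t)$.

\begin{lemma}\label{compare}
Let $x\in\Lc$ be supported by $\nu$.
\begin{enumerate}[(i)]
\item $x\le c$.
\item Let $t$ be regular. If $t>0$, both $\nu$ and $\mu_t$ match $F^>(t)$ onto $W^<(t)$. If $t<0$, both match $F^<(t)$ onto $W^>(t)$.
\item For all $t\in\R$, the vectors $x\vee y(t)$ and $x\wedge y(t)$ belong to $\Lc$.
\item $x$ is Pareto optimal.
\end{enumerate}
\end{lemma}

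\begin{proof}
We begin with two observations.

\smallskip\noindent\textbf{(A)} \emph{If $t>0$ is regular, $\mu_t$ matches each $w\in W^<(t)$ to a firm $f\in F^>(t)$ with $b_f>t$.} Indeed, $y_w(t)>0$, so $b_w>t$. By Lemma~\ref{path}(iv), $w$ has a partner $f$ with $b_f>t$. Since $x\in\Lc$, we have $y_f(t)\le x_f$, and regularity makes this inequality strict.

\smallskip\noindent\textbf{(B)} \emph{If $0\le t\le b_f$ and $f\in F^>(t)$, then $\nu$ matches $f$ to a worker in $W^<(t)$.} Indeed, $x_f>0$, so $f$ has a partner $w$ under $\nu$. By Lemma~\ref{path}(iii), $g_{fw}(y(t))\ge0=g_{fw}(x)$. Since $y_f(t)<x_f$, it follows that $y_w(t)>x_w$.

\smallskip
(i) Suppose that some firm exceeds its cap. Among such firms, let $h$ have the earliest retirement time $s=b_h$. Choose a regular $t>s$ so close to $s$ that $W^<(s)\subseteq W^<(t)$. Every $f\in F^>(t)$ belongs to $F^>(s)$. It also has $b_f\ge s$, since otherwise $x_f>y_f(t)=c_f$, against the choice of $h$. Applying (B) at time $s$ and (A) at time $t$, we obtain
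\[
|F^>(t)|\le|W^<(s)|\le|W^<(t)|\le|F^>(t)\setminus\{h\}|.
\]
This is a contradiction, because $h\in F^>(t)$. The bound for workers follows by symmetry.

(ii) Let $t>0$. If $f\in F^>(t)$, then $y_f(t)<c_f$ by (i), so $t<b_f$. Thus (B) shows that $\nu$ maps $F^>(t)$ into $W^<(t)$, and (A) shows that $\mu_t$ maps $W^<(t)$ into $F^>(t)$. Both maps are therefore bijections. The case $t<0$ is symmetric.

(iii) Let $t$ be regular. By (ii), no pair of $\nu$ or of $\mu_t$ has exactly one member in $D(t)$. The vector $x\vee y(t)$ equals $x$ on $D(t)$ and $y(t)$ elsewhere. It is therefore supported by the pairs of $\nu$ inside $D(t)$ together with the pairs of $\mu_t$ outside $D(t)$. Likewise, $x\wedge y(t)$ is supported by the pairs of $\mu_t$ inside $D(t)$ and those of $\nu$ outside it. Since $X$ is closed, both vectors lie in $X$ for every real $t$.

Suppose that $f$ and $w$ both strictly prefer $y(s)$ to $x\vee y(t)$. Then $y_f(s)>x_f$ and $y_f(s)>y_f(t)$, so $s>t$ and $y_w(s)\le y_w(t)$. Together with $y_w(s)>\min\{x_w,y_w(t)\}$, this gives $y_w(s)>x_w$. Thus both agents strictly prefer $y(s)$ to $x$. It follows that $x\vee y(t)\in\Lc$. The argument for the meet is symmetric.

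(iv) By Remark~\ref{waste}, it suffices to show that $x'\in X$ and $x'\ge x$ imply $x'=x$. Such an $x'$ belongs to $\Lc$. Let $t>0$ be regular for both vectors. Passing from $x$ to $x'$ can only enlarge $F^>(t)$ and only shrink $W^<(t)$. By (ii), these two sets have equal size for each of the vectors, so neither set changes. Similarly, $F^<(t)$ and $W^>(t)$ do not change when $t<0$ is regular for both.

If $x_i<x_i'$ for some $i$, then $x_i'\le c_i$ by (i), so $x_i<y_i(t)<x_i'$ on an interval of times. At any time of this interval that is regular for both vectors, agent $i$ changes one of those sets. This is a contradiction.
\end{proof}

\subsection{External stability}

It remains to dominate the vectors of $\Lc$ that have a violation. The path itself need not do so, but a suitable truncation of the vector by two points of the path does.

\begin{lemma}\label{external}
Each $x\in\Lc\setminus\V$ is dominated by a vector of $\V$ of the form $(x\vee y(s))\wedge y(r)$.
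\end{lemma}

\begin{proof}
By Lemma~\ref{compare}, all the joins and meets below belong to $\Lc$ and respect the caps. Each of them therefore lies in $\V$ if and only if it has no violation.

\smallskip\noindent\textbf{Step 1: the join.} Put $z(s)=x\vee y(s)$. For sufficiently negative $s$ we have $z(s)=x\notin\V$, and for sufficiently large $s$ we have $z(s)=y(s)\in\V$. Let $s^*=\sup\{s:z(s)\notin\V\}$. Since $\V$ is closed, $z(s^*)\in\V$. Choose $s<s^*$ with $z(s)\notin\V$, so close to $s^*$ that $y_f(s)>x_f$ for every firm with $y_f(s^*)>x_f$. Put $x'=z(s)$. We claim that
\begin{equation}\label{raised}
x'_f>x_f\quad\text{for every violation $(f,w)$ of $x'$.}
\end{equation}
Otherwise $y_f(s)\le x_f$, and hence $y_f(s^*)\le x_f$. Then $z_f(s^*)=x'_f$ and $z_w(s^*)\le x'_w$, so $(f,w)$ is a violation of $z(s^*)$, which is impossible.

\smallskip\noindent\textbf{Step 2: the meet.} Put $p(r)=x'\wedge y(r)$. For $r\le s$ we have $p(r)=y(r)\in\V$, and for sufficiently large $r$ we have $p(r)=x'\notin\V$. Let $r^*=\inf\{r:p(r)\notin\V\}$ and $p=p(r^*)$. Then $r^*\ge s$ and $p\in\V$. As there are finitely many pairs, some pair $(f,w)$ is a violation of $p(r_n)$ along a sequence $r_n\downarrow r^*$. By continuity, $g_{fw}(p)\le0$. We show that both members of this pair strictly prefer $p$ to $x$.

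Consider the firm. If $p_f(r_n)=y_f(r_n)$, then, since $y_w(r_n)\le p_w(r_n)$, the pair would be a violation of $y(r_n)$. Hence $p_f(r_n)=x'_f$ for all $n$, and so $p_f=x'_f$. Because $x'_w\le p_w(r_n)$, the pair is also a violation of $x'$. By \eqref{raised}, $p_f>x_f$.

Now consider the worker. The pair is a violation of $p(r_n)$ but not of $p$, and the firm has the same payoff at these two vectors. Therefore $p_w>p_w(r_n)\ge x'_w$. Since $p_w=\max\{x'_w,y_w(r^*)\}$, we obtain
\[
x'_w<p_w=y_w(r^*)\le y_w(s).
\]
But $x'_w=\min\{x_w,y_w(s)\}$, so $x'_w=x_w$. Thus $p_w>x_w$, and $p$ dominates $x$ by \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\V$ is compact, it is internally stable by Lemma~\ref{internal}, and its elements are Pareto optimal by Lemma~\ref{compare}(iv). Vectors in $X\setminus\Lc$ are dominated by points of the path, and vectors in $\Lc\setminus\V$ are dominated by Lemma~\ref{external}. If $x\in I\setminus X$, take $x'$ as in Remark~\ref{waste}. Either $x'\in\V$, or an element of $\V$ dominates $x'$ and therefore also $x$. Hence $\V$ dominates every vector in $I\setminus\V$, and it is a stable set in each $Y$ between $\V$ and $I$.

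Core vectors are undominated, so they belong to $\V$. The two ends of the path give zero to all workers and to all firms, respectively. Finally, let $x\in\V$. A violation of $x\vee y(t)$ would be a violation of whichever of $x$ and $y(t)$ the worker likes less. Together with Lemma~\ref{compare}(iii), this gives $x\vee y(t)\in\V$. As $t$ increases, the maps $x\mapsto x\vee y(t)$ deform the identity of $\V$ continuously into a constant map, so $\V$ is contractible.
\end{proof}

The next example carries out the construction in a market where the matching has to change.

\begin{example}\label{ex}
Let $F=\{f_1,f_2,f_3\}$ and $W=\{w_1,w_2\}$, with the following frontiers.
\begin{center}
\begin{tabular}{c|cc}
 & $w_1$ & $w_2$\\ \hline
$f_1$ & $4-u$ & $3-u/2$\\
$f_2$ & $3-u/2$ & $4-u$\\
$f_3$ & $3-u$ & $-1-u$
\end{tabular}
\end{center}
Write payoff vectors as $(u_1,u_2,u_3;v_1,v_2)$, and let
\[
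\mu=\{(f_1,w_1),(f_2,w_2)\},\qquad \mu'=\{(f_1,w_2),(f_2,w_1)\}.
\]
Start at the core vector $(0,0,0;4,4)$. Firm $f_3$ retires at once, and for $0\le t\le6$ the path gives $t$ to each of $f_1$ and $f_2$. It is supported by $\mu$, with $v_1=v_2=4-t$, up to time $2$. After that it is supported by $\mu'$, with $v_1=v_2=3-t/2$. The caps are $(6,6,0;4,4)$.

The set $\V$ consists of the vectors of $X$ with $u_3=0$ that are blocked by no pair containing $f_1$ or $f_2$. It has two parts, shown in Figure~\ref{fig}:
\begin{enumerate}[(i)]
\item the vectors supported by $\mu$ with $2u_2\le u_1+2$ and $2u_1\le u_2+2$;
\item the vectors supported by $\mu'$ with $u_2\le 2u_1-2$ and $u_1\le 2u_2-2$.
\end{enumerate}
The core is the portion of (i) with $u_1\le1$, since $(f_3,w_1)$ blocks whenever $v_1<3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (0,0)--(1,0)--(2,2)--(0,1)--cycle;
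\fill[gray!25] (2,2)--(6,4)--(6,6)--(4,6)--cycle;
\fill[gray!70] (0,0)--(1,0)--(1,1.5)--(0,1)--cycle;
\draw (0,0)--(1,0)--(2,2)--(0,1)--cycle;
\draw (2,2)--(6,4)--(6,6)--(4,6)--cycle;
\draw[dashed,thick] (0,0)--(6,6);
\draw[->] (0,0)--(6.8,0) node[right]{$u_1$};
\draw[->] (0,0)--(0,6.8) node[above]{$u_2$};
\foreach \k in {1,2,4,6}{\draw (\k,0)--(\k,-0.1) node[below]{\small\k}; \draw (0,\k)--(-0.1,\k) node[left]{\small\k};}
\node at (2.1,0.8) {$\mu$};
\node at (5.2,4.4) {$\mu'$};
\end{tikzpicture}
\caption{The stable set (shaded), the core (dark) and the path (dashed) in Example~\ref{ex}.}
\label{fig}
\end{figure}

No stable set of this market in $X$ is supported by a single matching. Such a set would contain $(0,0,0;4,4)$, so the matching would be $\mu$. But $(6,6,0;0,0)$ is neither supported by $\mu$ nor dominated by a vector that $\mu$ supports.\hfill$\Diamond$
\end{example}

\section{Domination through matched pairs}\label{direct}

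In \eqref{dom}, the dominating pair must be able to attain its payoffs but need not be matched. Following the convention of \citet{Ehlers} and \citet{Wako}, we now require that it be matched. An outcome $(\mu,x)$ \textbf{directly dominates} an outcome $(\nu,z)$ if some $(f,w)\in\mu$ has $x_f>z_f$ and $x_w>z_w$. Stable sets of outcomes for this relation are defined as before.

\begin{theorem}\label{second}
In every market, $\Oc=\{(\nu,x):x\in\Lc\text{ and $\nu$ supports }x\}$ is a stable set of outcomes for direct domination.
\end{theorem}

The reason is that the outcomes in $\Oc$ use only employment contracts that already occur on the path.

\begin{lemma}\label{contracts}
Let $(\nu,x)\in\Oc$ and $(f,w)\in\nu$. There is a time $\tau$ such that $y_f(\tau)=x_f$, $y_w(\tau)=x_w$, and $(f,w)$ belongs to a matching that supports $y(\tau)$.
\end{lemma}

\begin{proof}
Over regular times, the set $D(t)$ shrinks as $t$ increases. It equals $N$ for sufficiently negative $t$ and is empty for sufficiently large $t$. By Lemma~\ref{compare}(ii), it contains either both of $f$ and $w$ or neither. Hence there is a $\tau$ such that both agents lie in $D(t)$ for regular $t<\tau$, and neither does for regular $t>\tau$.

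Take a regular $s<\tau$ and put $x'=x\vee y(s)$. By the proof of Lemma~\ref{compare}(iii), $x'$ agrees with $x$ at $f$ and $w$ and is supported by a matching that contains $(f,w)$. Next take $r>\tau$ regular for both $x$ and $x'$. The agents $f$ and $w$ lie outside $D(r)$ also when this set is computed for $x'$. By the same proof, $x'\wedge y(r)$ agrees with $x$ at $f$ and $w$ and is supported by a matching that contains $(f,w)$.

This last vector lies between $y(s)$ and $y(r)$, so it converges to $y(\tau)$ as $s,r\to\tau$. Along a subsequence the supporting matching is constant, and that matching supports $y(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
All outcomes whose payoff vector lies on the path belong to $\Oc$. By the definition of $\Lc$, they directly dominate every outcome outside $\Oc$ and no outcome inside it. This gives external stability. If an outcome of $\Oc$ directly dominated an outcome of $\Oc$ through $(f,w)$, then by Lemma~\ref{contracts} so would an outcome on the path. This gives internal stability.
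\end{proof}

The two stable sets can differ. In Example~\ref{ex}, the set $\Lc$ consists of the vectors supported by $\mu$ with $(u_1,u_2)\in[0,2]^2$ and those supported by $\mu'$ with $(u_1,u_2)\in[2,6]^2$.

\section{Further results}\label{further}

The explicit description of $\V$ identifies the markets in which nothing has to be added to the core.

\begin{corollary}\label{corestable}
The core is a stable set in $I$ if and only if it contains a vector that gives zero to all workers and a vector that gives zero to all firms.
\end{corollary}

\begin{proof}
The core is contained in $\V$. If it is a stable set, it therefore equals $\V$, which contains vectors of both kinds.

Conversely, let $x^+$ be a core vector that gives zero to all workers. Since $x^+\in\V$, we have $x^+\le c$. If $x\in\V$ and $x_f=c_f$, then $g_{fw}(x)\ge g_{fw}(x^+)\ge0$ for every worker $w$. Thus no pair that blocks $x$ contains a firm at its cap. By symmetry, no such pair contains a worker at her cap. Since $x$ has no violation, it is in the core. Hence the core equals $\V$.
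\end{proof}

Our construction involves choices, and a market may have several stable sets. With one firm and two identical workers, for instance, the path may employ either of the workers. Once the path is fixed, however, no freedom remains.

\begin{corollary}
The set $\V$ is the only stable set in $I$ that contains the path.
\end{corollary}

\begin{proof}
Let $V$ be a stable set in $I$ that contains the path, and let $x\in V$. Using Remark~\ref{waste} if necessary, choose $x'\in X$ with $x'\ge x$. No point of the path dominates $x$, so none dominates $x'$. Hence $x'\in\Lc$, and $x\le c$ by Lemma~\ref{compare}(i). By Lemma~\ref{internal}, no element of $V$ dominates an element of $\V$. External stability of $V$ gives $\V\subseteq V$, and therefore $\V=V$.
\end{proof}

\begin{remark}
The existence theorem of \citet{NR}, which also allows side payments between agents who are not partners, is a special case. Let $\varphi_{fw}(u)=\alpha_{fw}-u$. The curves of Lemma~\ref{curve} are then translations, so we may take $\mu_t=\mu_0$ throughout, and $\mu_0$ maximizes total surplus. Each pair of $\mu_0$ traverses the whole non-negative part of its frontier. Thus a non-negative vector that the path does not dominate satisfies $x_f+x_w\ge\alpha_{fw}$ on $\mu_0$. If its total does not exceed the maximal surplus, it is efficient and supported by $\mu_0$. It follows that $\V$ consists of imputations and dominates all the other imputations of the transferable utility game. Domination in that game also reduces to \eqref{dom}, so $\V$ remains internally stable.
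\end{remark}

\section{Conclusions}\label{conclusions}

Quasilinearity is not needed for the existence of von Neumann--Morgenstern stable sets in assignment games: continuous and strictly decreasing frontiers suffice. This holds whether or not the dominating pair is required to be matched. In both cases the stable set is determined by one monotone path through the core, which takes over the role that an optimal matching plays under transferable utility.

Two questions remain. Strict monotonicity of the frontiers is used throughout, and we do not know whether existence survives when frontiers may have horizontal or vertical segments. It would also be interesting to know whether the stable set is unique for generic frontiers, as it is in marriage markets with strict preferences \citep{Wako}.

\end{document}
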